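\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\spins}{\mathbf s}
\newcommand{\spint}{\mathbf t}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title{Stein fillable contact three--manifolds with no symmetric filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Stein fillable real contact three--manifold need not have a real symplectic filling, even a weak one. More generally, for every finite group $G$ we construct closed hyperbolic three--manifolds with a $G$--action and arbitrarily many invariant Stein fillable contact structures, such that no nontrivial element of $G$ extends to a homeomorphism of any weak filling. The effect of $G$ on the coorientation can be prescribed. The proof uses Legendrian surgery in an overtwisted three--sphere, Heegaard Floer homology and Donaldson's theorem.
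\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s:intro}

A \emph{real contact three--manifold} is a closed contact three--manifold $(Y,\xi=\ker\alpha)$ together with an involution $\tau$ such that $\tau^*\alpha=-\alpha$. Links of real surface singularities are the basic examples. Real open books, equivariant contact surgery and several classification results are now available in this setting \cite{OzSa,CO,OO,To}. A \emph{real filling} is a symplectic filling over which $\tau$ extends as an anti--symplectic involution, and the existence of such fillings is one of the problems raised by Onaran and \"Ozt\"urk \cite{OO}. The first thing to decide is whether every fillable real contact manifold has a real filling. Some real open books bound Lefschetz fibrations but no real ones (see the introduction of \cite{OO}). That is a statement about a single open book, and by itself it does not exclude real fillings of the contact structure.

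The same question makes sense for any finite group. We say that an action of $G$ on $(Y,\xi)$ \emph{has sign} $\eps\colon G\to\{\pm1\}$ if each $g\in G$ preserves $\xi$ and multiplies its coorientation by $\eps(g)$. A \emph{weak filling} of $(Y,\xi)$ is a compact connected symplectic four--manifold $(W,\omega)$ with oriented boundary $Y$ and $\omega|_\xi>0$. Our main result gives a negative answer for every group and every sign, even if one assumes the strongest kind of fillability and asks for the weakest kind of extension.

\begin{thm}\label{t:main}
Let $G$ be a nontrivial finite group, $\eps\colon G\to\{\pm1\}$ a homomorphism and $n\in\N$. There is a closed hyperbolic three--manifold $Y$ with a smooth $G$--action and pairwise non--contactomorphic contact structures $\xi_1,\dots,\xi_n$ such that, for each $i$:
\begin{enumerate}
\item $\xi_i$ is Stein fillable, and the action on $(Y,\xi_i)$ has sign $\eps$;
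\item no element $g\neq1$ extends to a homeomorphism of any weak filling of $(Y,\xi_i)$.
\end{enumerate}
The action is free if $\eps$ is trivial, and $Y$ is a rational homology sphere if $G$ has prime order.
\end{thm}

\begin{cor}\label{c:real}
For every $n\in\N$ there is a hyperbolic rational homology sphere, with an involution fixing one circle, which carries $n$ pairwise non--contactomorphic real contact structures that are Stein fillable and have no real weak filling.
\end{cor}

To our knowledge these are the first examples of this kind. Contactomorphisms which extend over no \emph{strong} filling can be found on the three--torus by combining \cite{EP} with Wendl's classification \cite{We}, but that argument says nothing about weak fillings. Strong corks \cite{LRS,DHM} are involutions which extend over no homology ball. We need no classification of fillings and make no assumption on their homology.

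\subsection*{Equivariant surgery}
Suppose that $G$ acts on $(Y,\xi)$ with sign $\eps$, where $Y$ may be disconnected. Let $O\subset Y$ be an open set whose translates $gO$, $g\in G$, are pairwise disjoint. A modification of $(Y,\xi)$ with compact support in $O$ can be copied to each $gO$ by means of $g$, with the coorientation multiplied by $\eps(g)$. The resulting contact manifold again has an action with sign $\eps$.

We use this in two cases: Legendrian surgery, where $O$ is a solid torus, and contact connected sum, where $O$ is the union of two Darboux balls. Each copy is again a Legendrian surgery or a connected sum. Both operations preserve Stein fillability \cite{El,Go}, and so does reversing the coorientation.

\subsection*{Statement of results}
Regard $S^3$ as the quotient of $T^2\times[0,\frac{3\pi}2]$, with coordinates $(\theta_1,\theta_2,\phi)$, in which the $\theta_2$--circles are collapsed at $\phi=0$ and the $\theta_1$--circles at $\phi=\frac{3\pi}2$. The form
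\begin{equation}\label{e:alpha}
\alpha=\cos\phi\,d\theta_1+\sin\phi\,d\theta_2
\end{equation}
defines a positive, overtwisted contact structure on $S^3$. For an integer $k\geq1$ let $\phi_k\in(\frac\pi2,\pi)$ satisfy $\cot\phi_k=-k$. The torus $T_k=\{\phi=\phi_k\}$ is foliated by the Legendrian curves on which $\theta_2-k\theta_1$ is constant. Let $\Lambda_k$ be the leaf on which this constant is $\frac\pi2$.

Fix a prime $p$ and an integer $m\geq3$. We let the cyclic group of order $p$ act on $S^3$ in one of two ways:
\begin{itemize}
\item[(a)] if $m\not\equiv1\bmod p$, by $(\theta_1,\theta_2,\phi)\mapsto(\theta_1+\frac{2\pi}p,\theta_2+\frac{2\pi}p,\phi)$;
\item[(b)] if $p=2$, by $(\theta_1,\theta_2,\phi)\mapsto(-\theta_1,-\theta_2,\phi)$.
\end{itemize}
Action (a) is free and preserves $\alpha$. The involution (b) fixes one circle and sends $\alpha$ to $-\alpha$. In both cases the orbit of $\Lambda_m$ consists of $p$ distinct leaves, which form the torus link $T(p,pm)$.

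By Lemma~\ref{l:leaves} below, we can stabilize $\Lambda_m$ a total of $m-1$ times, inside a thin tube, so that it becomes Legendrian isotopic to $\Lambda_1$, which has $\tb=1$. Perform Legendrian surgery along the orbit of the stabilized knot. We call the result, with its group action, a \emph{model} of type (a) or (b). Its underlying manifold $Y_{p,m}$ is obtained by $0$--surgery on every component of $T(p,pm)$.

\begin{thm}\label{t:model}
Every model is Stein fillable, and $Y_{p,m}$ is a Seifert fibered $L$--space.
\end{thm}

Now let $G$ and $\eps$ be as in Theorem~\ref{t:main}. For each subgroup $C\leq G$ of prime order choose a model $Y_C$ with an action of $C$, of type (a) if $\eps|_C$ is trivial and of type (b) otherwise. Put
\begin{equation}\label{e:Z}
Z=\coprod_C G\times_C Y_C ,
\end{equation}
and give the component $\{g\}\times Y_C$ the coorientation of $Y_C$ multiplied by $\eps(g)$. Then $G$ acts on $Z$ with sign $\eps$. Finitely many equivariant connected sums, along balls centered at points with trivial stabilizer, turn $Z$ into a connected, Stein fillable contact manifold $(Y_G,\xi_G)$. It is the connected sum of the components of $Z$ and of $b\geq0$ copies of the standard $S^1\times S^2$. If $G$ has prime order, then $Z$ is connected and we take $Y_G=Z$.

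Call a $G$--invariant link $K\subset Y_G$ \emph{admissible} if there is a smooth $G$--invariant concordance in $Y_G\times[0,1]$ from $K$ to a link $U$ such that:
\begin{itemize}
\item $G$ acts freely on the set of annuli of the concordance;
\item the components of $U$ are unknots in pairwise disjoint balls which are permuted by $G$.
\end{itemize}
The empty link is allowed. The components of an admissible link are null--homologous and have zero linking numbers. For $N\geq2$, let $Y_G(K,N)$ be the result of $(-N)$--surgery on every component of $K$, with the induced $G$--action.

\begin{thm}\label{t:structures}
Let $K$ be a nonempty admissible link and $n\in\N$. For all sufficiently large even $N$, the manifold $Y_G(K,N)$ carries $n$ pairwise non--contactomorphic Stein fillable contact structures for which the action has sign $\eps$, and all of whose weak fillings have $b_2^+=0$.
\end{thm}

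\begin{thm}\label{t:nonext}
Let $K$ be an admissible link and $N\geq2$. Let $W$ be a compact, connected, oriented, smooth four--manifold with $\partial W=Y_G(K,N)$ and $b_2^+(W)=0$. Then no element $g\neq1$ of $G$ extends to a homeomorphism of $W$.
\end{thm}

\begin{prop}\label{p:hyp}
The manifold $Y_G$ contains a nonempty admissible link whose complement has a complete hyperbolic metric of finite volume.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:real}]
Take $K$ as in Proposition~\ref{p:hyp}. By Thurston's Dehn surgery theorem \cite{Th}, the manifold $Y=Y_G(K,N)$ is hyperbolic for large $N$. Theorem~\ref{t:structures} provides contact structures satisfying (1), and Theorem~\ref{t:nonext} shows that they satisfy (2). The equivariant surgeries neither create nor change fixed points. Hence the action is free when only models of type (a) occur, and in the real case the fixed set is one circle. If $G$ has prime order, then $Y_G$ is a rational homology sphere, and so is $Y$.
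\end{proof}

Weak fillings of $L$--spaces have $b_2^+=0$ (Theorem~\ref{t:OS} below). Taking $K$ empty, we therefore also get infinitely many Seifert fibered examples.

\begin{cor}\label{c:seifert}
For every $m\geq3$, the small Seifert fibered manifold $Y_{2,m}$ with the involution of type \textup{(b)} carries a Stein fillable real contact structure, but no real contact structure with a real weak filling. \qed
\end{cor}

The plan of closing up a filling with a definite plumbing and applying Donaldson's theorem is due to Lisca \cite{Li}. Lattice embeddings of star--shaped plumbings were analyzed, without symmetry, by Lecuona and Lisca \cite{LL} and by Issa and McCoy \cite{IM}. Boyle and Issa \cite{BI} used equivariant lattice embeddings to study symmetric knots. What drives our proof is that each definite filling of $Y_{p,m}$ singles out one of $p$ singular fibers which the group permutes.

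Theorems~\ref{t:model} and~\ref{t:structures} are proved in Section~\ref{s:contact}, Theorem~\ref{t:nonext} in Section~\ref{s:nonext} and Proposition~\ref{p:hyp} in Section~\ref{s:hyp}. Section~\ref{s:remarks} describes the limits of the method.

\section{Proofs of Theorems~\ref{t:model} and~\ref{t:structures}}\label{s:contact}

The knots $\Lambda_k$ are non--loose unknots, as studied in \cite{EF}. We need two of their properties.

\begin{lem}\label{l:leaves}
\textup{(1)} The knot $\Lambda_k$ is an unknot with $\tb(\Lambda_k)=k$. For $k\geq2$, one of its two stabilizations is Legendrian isotopic to $\Lambda_{k-1}$.

\textup{(2)} Legendrian surgery on $\Lambda_1$ yields $S^1\times S^2$ with its standard contact structure.
\end{lem}

\begin{proof}
(1) The knot $\Lambda_k$ is a $(1,k)$--curve on the Heegaard torus $T_k$. The contact planes are transverse to $T_k$, so the contact framing equals the torus framing, which is $k$. Choose an integer $q>k$ and put
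\[
\vartheta=\theta_2-q\theta_1,\qquad \rho^2=\frac{\sin\phi}{\cos\phi+q\sin\phi}.
\]
On a neighborhood of $\{\phi\leq\phi_k\}$ the form $\alpha$ is a positive multiple of $d\theta_1+\rho^2d\vartheta$, the standard tight form on $S^1\times\R^2$. In these coordinates $T_k=\{\rho^2=1/(q-k)\}$. Thus $\Lambda_k$ and $\Lambda_{k-1}$ are consecutive Legendrian approximations of the transverse knot $\{\rho=0\}$, and the second is a stabilization of the first \cite[Section~2]{EH1}.

(2) The same kind of substitution shows that a solid torus with the form \eqref{e:alpha} is tight whenever $\phi$ ranges over an interval of length less than $\pi$. Since $\phi_1=\frac{3\pi}4$, this applies to a neighborhood of each side of $T_1$. Perturb $T_1$ to a convex torus with two dividing curves which has $\Lambda_1$ as a Legendrian divide. It splits $S^3$ into tight solid tori $V\supset\{\phi=0\}$ and $V'$, and $V$ is a standard neighborhood of a Legendrian knot isotopic to $\Lambda_1$ \cite{EH1}. Legendrian surgery has smooth coefficient $0$, so it replaces $V$ by a tight solid torus whose meridian is the $\theta_1$--circle.

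Now restrict \eqref{e:alpha} to $\frac\pi2\leq\phi\leq\frac{3\pi}2$ and collapse the $\theta_1$--circles at both ends. This gives the standard $S^1\times S^2$. It too is the union of $V'$ and a tight solid torus whose meridian is the $\theta_1$--circle. A tight structure on a solid torus with two longitudinal dividing curves is determined by the characteristic foliation on the boundary \cite{Ho}. Hence the two contact manifolds agree.
\end{proof}

For $r_i\in(0,1)\cap\Q$, let $M(e;r_1,\dots,r_k)$ denote the Seifert fibered manifold obtained by $e$--surgery on an unknot and $(-1/r_i)$--surgeries on $k$ of its meridians.

\begin{proof}[Proof of Theorem~\ref{t:model}]
Perform one of the $p$ Legendrian surgeries first. By Lemma~\ref{l:leaves} the result is the standard $S^1\times S^2$, which is Stein fillable. The model is obtained from it by $p-1$ more Legendrian surgeries, so it is Stein fillable.

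Consider the star--shaped plumbing with central weight $-1$, one leg of $m-1$ vertices of weight $-2$, and $p$ legs which are single vertices of weight $-m$. Blow down the central vertex and then the long leg. These $m$ blow--downs leave the link $T(p,pm)$ with all framings equal to $0$. Therefore
\begin{equation}\label{e:seifert}
Y_{p,m}=M\Bigl(-1;\frac{m-1}m,\frac1m,\dots,\frac1m\Bigr),\qquad
-Y_{p,m}=M\Bigl(-p;\frac1m,\frac{m-1}m,\dots,\frac{m-1}m\Bigr),
\end{equation}
where the last entry occurs $p$ times. The Euler number of $Y_{p,m}$ is $(p-1)/m\neq0$, so this is a rational homology sphere. By \cite{LM}, if $M(-1;r_1,\dots,r_k)$ with $k\geq3$ and $r_1\geq\dots\geq r_k$ has a positive contact structure transverse to the fibers, then $r_1+r_2<1$. For $Y_{p,m}$ we have $r_1+r_2=1$. A Seifert fibered rational homology sphere over $S^2$ with no such contact structure is an $L$--space \cite[Theorem~1.1]{LS}.
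\end{proof}

\begin{rem}
For three singular fibers, the fillability of contact structures of this type, without regard to symmetry, was determined by Matkovi\v c \cite{Ma}.
\end{rem}

\subsection*{Heegaard Floer homology and fillings}
We take $\hf$ with coefficients in $\Z/2\Z$, and write $\spint_\eta$ for the Spin$^c$ structure of a contact structure $\eta$.

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Theorems~1.4 and~4.2]{OSgenus}}]\label{t:OS}
Let $(M,\eta)$ be a contact rational homology sphere with $\dim\hf(M,\spint_\eta)=1$. Then every weak filling of $(M,\eta)$ has $b_2^+=0$.
\end{thm}

Indeed, \cite[Theorem~4.2]{OSgenus} shows that a weak filling with $b_2^+>0$ gives a non--torsion element of the reduced Floer homology in the Spin$^c$ structure $\spint_\eta$, and the hypothesis excludes this. The manifolds $Y_G(K,N)$ need not be $L$--spaces, so it matters that only one Spin$^c$ structure is involved. We control it with a standard consequence of the surgery formula.

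\begin{lem}\label{l:large}
Let $M$ be a rational homology sphere and $L\subset M$ a knot with a Seifert surface $F$ of genus at most $\gamma$, where $\gamma\geq1$. Let $\spins$ be a Spin$^c$ structure on the two--handle cobordism from $M$ to $M'=M_{-N}(L)$, and let $\widehat F$ be the capped--off surface. If $|\langle c_1(\spins),[\widehat F]\rangle|\leq N-2\gamma$, then
\[
\hf(M',\spins|_{M'})\cong\hf(M,\spins|_M).
\]
\end{lem}

\begin{proof}
By the surgery formula (\cite{OSint}; see \cite[Theorem~6.1]{OSrat} for knots in rational homology spheres), the left side is the homology of a mapping cone $\bigoplus_i\widehat A_i\to\bigoplus_i\widehat B_i$. For a suitable orientation of $F$, the index $i$ runs over the solutions of
\[
2i\equiv\langle c_1(\spins),[\widehat F]\rangle+N \pmod{2N}.
\]
Each $\widehat B_i$ is a copy of $\widehat{CF}(M,\spins|_M)$. The components of the map are $v_i\colon\widehat A_i\to\widehat B_i$ and $h_i\colon\widehat A_i\to\widehat B_{i-N}$; the first is a quasi--isomorphism for $i\geq\gamma$, and the second for $i\leq-\gamma$. By hypothesis every index satisfies $|i|\geq\gamma$. Cancelling these quasi--isomorphisms leaves only the copy of $\widehat B$ with the largest negative index.
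\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structures}]
Let $K_1,\dots,K_\ell$ be the components of $K$. Write $Y_G=M_0\,\#\,b(S^1\times S^2)$, where $M_0$ is the connected sum of the components of $Z$. By Theorem~\ref{t:model} and the K\"unneth formula, $M_0$ is an $L$--space. The class $c_1(\xi_G)$ is torsion, so rotation numbers in $Y_G$ do not depend on the choice of Seifert surface.

Choose a Legendrian link $J\subset Y_G\setminus K$ which is smoothly isotopic in $Y_G$ to the union of the circles $S^1\times\{\mathrm{pt}\}$ of the $b$ summands. It need not be invariant. Legendrian surgery on $J$ turns $Y_G$ into $M_0$. A Seifert surface for $K_i$ has intersection number zero with the other components of $K$. Adding to its homology class multiples of the spheres $\{\mathrm{pt}\}\times S^2$, we arrange the same for the components of $J$. Hence $K_i$ has a Seifert surface $F_i$ disjoint from $J$ and from $K\setminus K_i$. Let $\gamma\geq1$ bound the genera of the $F_i$. Fix a $G$--invariant system of disjoint tubes around the $K_i$, so thin that the tube around $K_i$ misses $J$ and all $F_j$ with $j\neq i$.

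\emph{The contact structures.} From each $G$--orbit of components choose one, and make it Legendrian by an isotopy inside its tube. Let $N$ be even and large, with $N\geq2\gamma+2n$. For each
\[
r\in\{0,2,\dots,2n-2\}
\]
we can stabilize the chosen knots, inside their tubes, until they have $\tb=1-N$ and $\rot=r$. Their translates have $\tb=1-N$ and $\rot=\pm r$. Equivariant Legendrian surgery gives a Stein fillable contact structure $\zeta_r$ for which the action has sign $\eps$. All the smooth isotopies take place inside the tubes and are copied by $G$. So for every $r$ the underlying $G$--manifold is $Y_G(K,N)$.

\emph{They are distinct.} Fix a Stein filling $S$ of $(Y_G,\xi_G)$, and let $S_r$ be the Stein filling of $\zeta_r$ obtained by attaching the $\ell$ two--handles. The group $H_2(S_r)$ is the orthogonal sum of $H_2(S)$ and the cyclic groups generated by the classes $[\widehat F_i]$. We have $[\widehat F_i]^2=-N$ and $\langle c_1(S_r),[\widehat F_i]\rangle=\pm r$ \cite{Go}. The radical of the intersection form lies in $H_2(S)$, and $c_1(S_r)$ vanishes on it because $c_1(\xi_G)$ is torsion. Hence $c_1(\zeta_r)$ is torsion, and Gompf's invariant $\theta=c_1^2-2\chi-3\sigma$ \cite{Go} is
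\[
\theta(\zeta_r)=\theta(\xi_G)+\ell-\frac{\ell r^2}{N}.
\]
This invariant is preserved by contactomorphisms, whether or not they respect the coorientation. Since $\ell>0$, the $n$ structures $\zeta_r$ are pairwise non--contactomorphic.

\emph{Their fillings.} Let $(M_0,\eta_0)$ be the result of Legendrian surgery on $J\subset(Y_G,\xi_G)$. For $1\leq i\leq\ell$, let $(M_i,\eta_i)$ be obtained from $(M_{i-1},\eta_{i-1})$ by Legendrian surgery on our representative of $K_i$. The surface $F_i$ is untouched by the earlier surgeries. Thus $K_i$ has a Seifert surface of genus at most $\gamma$ in $M_{i-1}$, the surgery coefficient is $-N$, and $M_i$ is a rational homology sphere. The canonical Spin$^c$ structure of the handle attachment restricts to $\spint_{\eta_{i-1}}$ and $\spint_{\eta_i}$, and its Chern class takes the value $\pm r$ on $[\widehat F_i]$. Applying Lemma~\ref{l:large} to each surgery in turn gives
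\[
\dim\hf(M_\ell,\spint_{\eta_\ell})=\dim\hf(M_0,\spint_{\eta_0})=1.
\]

The manifold $(M_\ell,\eta_\ell)$ is also obtained from $(Y_G(K,N),\zeta_r)$ by Legendrian surgery on $J$. If $W$ is a weak filling of $\zeta_r$, attaching two--handles along $J$ therefore gives a weak filling $W'$ of $(M_\ell,\eta_\ell)$ \cite{EH2}. By Theorem~\ref{t:OS}, $b_2^+(W)\leq b_2^+(W')=0$.
\end{proof}

\section{The proof of non--extendability}\label{s:nonext}

By \eqref{e:seifert}, $-Y_{p,m}$ bounds the star--shaped plumbing $X_{p,m}$ with:
\begin{itemize}
\item a central sphere $v$ of square $-p$;
\item a sphere $u$ of square $-m$, adjacent to $v$;
\item for each $j=1,\dots,p$, a chain $w_{j,1},\dots,w_{j,m-1}$ of spheres of square $-2$, with $w_{j,1}$ adjacent to $v$.
\end{itemize}
It is negative definite, because the Euler number $-(p-1)/m$ of its boundary is negative.

\begin{lem}\label{l:extend}
For each model, the action on $Y_{p,m}$ extends to an action on $X_{p,m}$ by homeomorphisms. A nontrivial element preserves the sphere $u$ and permutes the $p$ chains cyclically.
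\end{lem}

\begin{proof}
Up to equivariant diffeomorphism we may ignore the stabilizations, and perform the surgeries along the leaves themselves. The leaves are regular fibers of the Seifert fibration of $S^3$ by $(1,m)$--curves. Both actions preserve this fibration, whose only singular fiber is $\{\phi=\frac{3\pi}2\}$. Extend the fibration over one of the surgery solid tori, and over the others by symmetry. We obtain an invariant Seifert fibration $Y_{p,m}\to S^2$ with the invariants \eqref{e:seifert}.

The group acts on the mapping cylinder of this fibration. The mapping cylinder has $p+1$ cyclic quotient singularities, and when it is oriented to have boundary $-Y_{p,m}$, resolving them minimally gives $X_{p,m}$ \cite{Or}. The $p$ singular points belonging to the surgeries are permuted freely. We resolve one of them and copy the resolution to the others; this produces the $p$ chains. The last singular point has a neighborhood $(D^2\times D^2)/(\Z/m\Z)$, on which a generator acts by a diagonal unitary map in case (a) and by complex conjugation in case (b). Both maps lift to the minimal resolution and preserve its exceptional curve, which is $u$.
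\end{proof}

Let $\mathbb D$ be a negative definite diagonal lattice, with a basis of pairwise orthogonal vectors of square $-1$. The \emph{support} of a vector is the set of coordinates in which it is nonzero. The support of a set of vectors is the union of their supports.

\begin{lem}\label{l:lattice}
Let $m\geq3$. In any isometric embedding of $H_2(X_{p,m})$ into $\mathbb D$, the support of $u$ meets the support of exactly one of the $p$ chains.
\end{lem}

\begin{proof}
We first claim that two distinct, nonadjacent vectors $w,w'$ among the $w_{j,i}$ have disjoint supports. Each has two nonzero coordinates, equal to $\pm1$. If the supports meet, orthogonality forces them to be equal. Then $w\equiv w'\bmod2$, so $w$ and $w'$ have the same neighbors in the plumbing graph. Since $m\geq3$, the vertex $w$ has a neighbor in its own chain, and hence $w'$ belongs to that chain too. Say $w$ is the one closer to $v$. Then the neighbor of $w$ in the direction of $v$ is not adjacent to $w'$. This contradiction proves the claim.

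Adjacent vectors of a chain share exactly one coordinate. So, after changing the signs of some basis vectors, there are $pm$ distinct basis vectors $e_{j,i}$, $1\leq i\leq m$, such that
\[
w_{j,i}=\pm(e_{j,i}-e_{j,i+1}).
\]
The vector $v$ pairs to $\pm1$ with $w_{j,1}$ and to $0$ with the rest of the $j$--th chain. Its coordinates along $e_{j,1},\dots,e_{j,m}$ are therefore $a_j\pm1,a_j,\dots,a_j$ for some $a_j\in\Z$. They contribute
\[
(a_j\pm1)^2+(m-1)a_j^2
\]
to $-v\cdot v=p$. This contribution is $1$ if $a_j=0$, and at least $2$ otherwise. Hence every $a_j$ vanishes and $v=\sum_j\pm e_{j,1}$.

The vector $u$ is orthogonal to the chains, so its coordinates along $e_{j,1},\dots,e_{j,m}$ are all equal to one integer $c_j$. From $u\cdot v=\pm1$ we see that some $c_j$ is nonzero. From $m\sum_jc_j^2\leq-u\cdot u=m$ we see that only one is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonext}]
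Put $Y=Y_G(K,N)$. We first build a smooth four--manifold $X$ with $\partial X=-Y$ over which the $G$--action extends.

Let $X_C$ be the plumbing bounded by $-Y_C$, with the action of Lemma~\ref{l:extend}. Then $\coprod_CG\times_CX_C$ has boundary $-Z$. Attach one--handles equivariantly along the balls used for the connected sums, so that the boundary becomes $-Y_G$. Next, let $U$ be the unlink in the definition of admissibility. The linear plumbing of $N-1$ spheres of square $-2$ is negative definite, and its boundary is $(+N)$--surgery on the unknot. Take the equivariant boundary connected sum with one copy of it for each component of $U$. The result is a $G$--manifold $X'$ with boundary $-Y_G(U,N)$. Its intersection form is negative definite, and $H_1(\partial X';\Q)\to H_1(X';\Q)$ is an isomorphism.

The intersection form of $Y_G\times[0,1]$ vanishes, so the concordance from $K$ to $U$ matches the Seifert framings at its two ends. Performing $(-N)$--surgery times $[0,1]$ along its annuli gives a homology cobordism between $Y$ and $Y_G(U,N)$. The annuli are permuted freely, so $G$ acts on this cobordism. Glue it to $X'$ and call the result $X$. Then $X$ has the intersection form of $X'$, and $H_1(Y;\Q)\to H_1(X;\Q)$ is an isomorphism.

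Consider the closed, oriented, smooth four--manifold $\widehat W=W\cup_YX$. By the Mayer--Vietoris sequence and the injectivity of $H_1(Y;\Q)\to H_1(X;\Q)$, the images of $H_2(W;\Q)$ and $H_2(X;\Q)$ span $H_2(\widehat W;\Q)$. They are orthogonal and negative semidefinite, so $\widehat W$ is negative definite. By Donaldson's theorem \cite{Do}, which holds for every fundamental group, $H_2(\widehat W)/\mathrm{Torsion}$ is a diagonal lattice $\mathbb D$.

Suppose that some $g\neq1$ extends to a homeomorphism of $W$. Replacing $g$ by a power, we may assume that it generates a subgroup $C$ of prime order $p$. Together with the action of $g$ on $X$, the extension defines an orientation--preserving homeomorphism of $\widehat W$, and hence an isometry $A$ of $\mathbb D$. The homeomorphism preserves the plumbing $\{1\}\times X_C$, whose second homology embeds isometrically in $\mathbb D$. By Lemma~\ref{l:extend}, $Au=\pm u$, and $A$ permutes the $p$ chains of this plumbing cyclically, up to signs. Every isometry of $\mathbb D$ is a signed permutation of the coordinates. So if the support of $u$ meets the support of one chain, it meets the supports of all $p\geq2$ of them. This contradicts Lemma~\ref{l:lattice}.
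\end{proof}

\section{Proof of Proposition~\ref{p:hyp}}\label{s:hyp}

Call a compact oriented three--manifold \emph{simple} if it is Haken, has incompressible boundary, and contains no essential torus or annulus. By Thurston's theorem \cite{Th}, when the boundary is nonempty this means that the complement of the boundary tori has a complete hyperbolic metric of finite volume with totally geodesic boundary. In particular, finite covers of such manifolds are simple. We use the following result.

\begin{thm}[Myers \cite{My}]\label{t:myers}
Let $Q$ be a compact, connected, oriented three--manifold whose boundary, possibly empty, contains no spheres. Every knot in $Q$ is concordant to a knot with simple exterior.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{p:hyp}]
Suppose first that $\eps$ is trivial, so that $G$ acts freely on $Y_G$. Apply Theorem~\ref{t:myers} to an unknot in a small ball of $Y_G/G$. The concordance is a null--homotopic annulus, so it lifts to $|G|$ disjoint annuli which are permuted freely. The preimage of the new knot is therefore admissible, and its exterior is simple.

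Now suppose that $\eps$ is nontrivial, and let $G_0=\ker\eps$. The points with nontrivial stabilizer form disjoint circles, one in each component of $Z$ of type (b). The stabilizer of such a circle is generated by an involution of sign $-1$, which acts on a neighborhood $S^1\times D^2$ by $(t,z)\mapsto(t,-z)$. In particular $G_0$ acts freely.

There is a smooth function $f\colon Y_G\to\R$ which satisfies $f\circ g=\eps(g)f$ for all $g$ and has $0$ as a regular value. To construct it, set $f=\operatorname{Re}z$ near one circle in each orbit, and define $f$ near the other circles by symmetry. Away from the circles the action is free, so there we can extend $f$ as a generic section of a line bundle over the quotient.

The surface $\Sigma=f^{-1}(0)$ is closed and invariant. It divides $Y_G$ into $P_+=\{f\geq0\}$ and $P_-=\{f\leq0\}$, which are exchanged by the elements of sign $-1$. Add trivial handles to $\Sigma$ equivariantly, in small balls with disjoint translates, until all its components have genus at least two. We keep the names $P_\pm$ for the two sides.

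The quotient $P_+/G_0$ is a compact oriented three--manifold with no spheres in its boundary. In each of its components, apply Theorem~\ref{t:myers} to an unknot in a small ball. Lift the concordances to $P_+\times[0,1]$, and copy them to $P_-\times[0,1]$ by an element of sign $-1$. As in the first case, this defines an admissible link $K$, and each component of the exterior of $K\cap P_\pm$ in $P_\pm$ is simple.

The exterior $E$ of $K$ in $Y_G$ is the union of these simple pieces along $\Sigma$. The surface $\Sigma$ is incompressible in each piece, so $E$ is Haken and has incompressible boundary. Isotope an incompressible torus or annulus in $E$ to meet $\Sigma$ in as few circles as possible. These circles are essential, and cut it into incompressible annuli. The pieces contain no essential annuli, so by minimality there are no such circles. The torus or annulus thus lies in one piece, where it is boundary parallel. Since $\Sigma$ has no torus components, it is parallel into $\partial E$. Hence $E$ is simple.
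\end{proof}

\section{Concluding remarks}\label{s:remarks}

Theorem~\ref{t:main} can be read as a statement about the set of all fillings. The group $G$ acts on the weak fillings of $(Y,\xi_i)$, taken up to homeomorphism relative to the boundary, by changing the identification of the boundary with $Y$. Part (2) says that this action is free. In particular, every Stein filling of $(Y,\xi_i)$ gives rise to $|G|$ Stein fillings, no two of which are homeomorphic relative to the boundary.

For the models this freeness is explicit. Lemma~\ref{l:lattice} assigns one of the $p$ chains to each filling, and the assignment commutes with the group action. It mirrors the proof of Theorem~\ref{t:model}, where we had to choose which of the $p$ surgeries removes the overtwisted disks. The hypothesis $m\geq3$ is needed in the lemma. For $p=m=2$ there is the embedding
\[
w_{1,1}=e_1-e_2,\qquad w_{2,1}=-e_1-e_2,\qquad v=e_2-e_3,\qquad u=e_3-e_4,
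\]
and changing the sign of $e_1$ exchanges the two chains while fixing $u$ and $v$.

Our method gives no integer homology spheres. For such a manifold the lattice of a cap is an orthogonal summand of $\mathbb D$, so each of its isometries extends to $\mathbb D$. Moreover, when the order of $G$ is not prime, our construction can introduce $S^1\times S^2$ summands in $Y_G$. We leave the following open.

\begin{quest}
Is there a Stein fillable real contact integer homology sphere with no real weak filling?
\end{quest}

\begin{quest}
Can the manifold in Theorem~\ref{t:main} be chosen to be a rational homology sphere for every $G$ and $\eps$?
\end{quest}

\end{document}
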